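\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\Pl}{Pl}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\at}{{\tilde a}}
\newcommand{\bt}{{\tilde b}}
\newcommand{\itt}{{\tilde\imath}}
\newcommand{\jt}{{\tilde\jmath}}

\title[Inverse of the super Pl\"ucker map]{On the inverse of the super Pl\"ucker map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shemyakova and Voronov that the super Pl\"ucker map of the Grassmann supermanifold $G_{r|s}(V)$ is an embedding. A plane is spanned by the rows of the logarithmic gradient of its Pl\"ucker multivector. To see this, one needs only the definition of the Berezinian and its multiplicativity. The proof also shows that the first of the two components of the map is already an embedding. As an application, we describe the image in the weighted projective space of pairs $(F,G)$ by the single equation $FG=1$.
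\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $k$-plane in an ordinary vector space is determined by the wedge product of its basis vectors, and this gives the Pl\"ucker embedding of the Grassmannian. For an $r|s$-plane in a superspace $V$, spanned by the rows of a matrix $U$, the role of the wedge product is played by the rational function
\[
   F_U(P)=\Ber(UP)
\]
of an array $P$ of $r$ even and $s$ odd covectors. It is an element of the Voronov--Zorich exterior power $\La^{r|s}(V)$, see~\cite{V}. Belopolsky~\cite[\S2.4]{Bel} proposed such functions as a basis for a super Pl\"ucker map. An embedding for $2|0$-planes in $4|1$-space was obtained by Cervantes--Fioresi--Lled\'o~\cite{CFL}. The general result is the main theorem of Shemyakova and Voronov~\cite[Theorem~5]{SV}: for all $r|s$ and $V$, the map
\begin{equation}\label{eq.Pl}
   \Pl\colon G_{r|s}(V)\to P_{1,-1}\bigl(\La^{r|s}(V)\oplus\La^{s|r}(\Pi V)\bigr),
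   \qquad U\mapsto \cl(F_U,\,1/F_U),
\end{equation}
is an embedding.

Their proof recovers the plane from values at basis covectors. To get enough values, the Berezinian and the inverse Berezinian are extended to two different classes of matrices having a ``ghost'' column of the wrong parity. This produces four families of minors, which serve as coordinates on an auxiliary weighted projective superspace. Local inverses are then given by the super Cramer rule of Bergvelt--Rabin~\cite{BR} and Khudaverdian--Voronov~\cite{KV}, and are glued together. The later works known to us either quote the theorem~\cite{Sh} or use the same minors and the same rule~\cite{RFL}.

Here we differentiate instead. The whole proof is the identity
\begin{equation}\label{eq.intro}
   (-1)^{\at}\,\frac{1}{F_U}\,\frac{\p F_U}{\p p_a{}^i}=\bigl((UP)^{-1}U\bigr)_i{}^a .
\end{equation}
Its left-hand side does not change when $F_U$ is rescaled, and the rows of its right-hand side are a basis of the plane. All matrices involved are even, and one formula covers all parities and all charts. There is no need for ghost columns, the Cramer rule, the auxiliary space, or the second component of~\eqref{eq.Pl}.

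Identity~\eqref{eq.intro} is a form of the well-known Jacobi--Liouville formula for the derivative of the Berezinian~\cite{Ber}. We derive it directly, using a matrix that differs from the identity in one column. This device is familiar from elementary proofs of the ordinary Cramer rule~\cite{Rob}. Our contribution is to use the identity as the inverse of the super Pl\"ucker map, and to draw the consequences.

Section~\ref{sec.back} contains the definitions. The embedding theorem is proved in subsection~\ref{subsec.proof}. Section~\ref{sec.rel} is a supplement, in which the same identity is used to find the image of~\eqref{eq.Pl}. In Section~\ref{sec.disc} we compare our conclusions with earlier ones.

\section{Background: planes, multivectors and the super Pl\"ucker map}\label{sec.back}

\subsection{Matrices and planes}

The ground field is $\mathbb R$ or $\mathbb C$, and a tilde denotes parity. All objects may depend on even and odd parameters, which range over an arbitrary supermanifold $S$. We argue locally on $S$ and call functions on $S$ \emph{constants}. All matrices are even supermatrices. For an invertible one,
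\begin{equation}\label{eq.ber}
   \Ber\begin{pmatrix} g_{00}&g_{01}\\ g_{10}&g_{11}\end{pmatrix}
   =\frac{\det(g_{00}-g_{01}g_{11}^{-1}g_{10})}{\det g_{11}}\,.
\end{equation}
Recall that $\Ber(gh)=\Ber g\,\Ber h$, and that reversing the parities of all rows and columns replaces $\Ber g$ by $1/\Ber g$, see~\cite{Ber,Man}.

Fix a homogeneous basis of $V$, where $\dim V=n|m$, and let $0\le r\le n$, $0\le s\le m$. A point $L$ of $G_{r|s}(V)$ is represented by a constant $r|s\times n|m$ matrix $U$ whose rows are a basis of $L$. Such a matrix has an invertible $r|s\times r|s$ submatrix or, equivalently, a right inverse. It is defined up to $U\sim gU$, where $g\in\GL(r|s)$.

Let $M$ be the supermanifold of $n|m\times r|s$ matrices $P=(p_a{}^i)$. The columns of $P$ are covectors. The entries $p_a{}^i$, of parity $\at+\itt$, are independent coordinates on $M$, and we write $\p_i^a$ for the left derivative $\p/\p p_a{}^i$. A \emph{numerical} matrix $Q\in M$ is one with entries in the ground field. For every value of the parameters, $UP$ is invertible on a non-empty Zariski open, hence dense, subset of $M$.

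\subsection{Multivectors}

We follow the definitions of~\cite{SV}. An element of $\La^{r|s}(V)$ is a meromorphic function $F(P)$ on $M$ such that
\begin{gather}
   F(Pg)=F(P)\Ber g \quad\text{for all } g\in\GL(r|s), \label{eq.cov}\\
   \p_i^a\p_j^bF+\sigma\,\p_j^a\p_i^bF=0,
   \qquad\text{where } \sigma=(-1)^{\itt\jt+\at(\itt+\jt)}. \label{eq.fund}
\end{gather}
In the presence of parameters, $F$ is defined on an open subset of $S\times M$ that is dense in each fiber over $S$. Only even $F$ will occur.

Reversing the parities of all indices does not change the entries of $P$. So the elements of $\La^{s|r}(\Pi V)$ are also functions on $M$. They satisfy~\eqref{eq.cov} with $1/\Ber g$ in place of $\Ber g$, and~\eqref{eq.fund} with $-\sigma$ in place of $\sigma$.

\subsection{The maps}

The function $F_U(P)=\Ber(UP)$ belongs to $\La^{r|s}(V)$. The same construction applied to $\Pi L$ gives $1/F_U\in\La^{s|r}(\Pi V)$. (These facts are part of the definition of the map; they are verified again in the proof of Theorem~\ref{thm.image}.) The target of~\eqref{eq.Pl} consists of the classes of pairs of non-zero multivectors under $(F,G)\sim(\la F,\la^{-1}G)$, where $\la$ is an invertible even constant. Since $F_{gU}=\Ber g\cdot F_U$, the map $\Pl$ is well defined, and so is its first component
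\[
   \pl\colon G_{r|s}(V)\to P\bigl(\La^{r|s}(V)\bigr),\qquad U\mapsto\cl F_U .
\]

The targets can be infinite-dimensional. The word \emph{embedding} has here the meaning it has in~\cite[\S4.3]{SV}: for every $S$ the map has an inverse on its image, and this inverse is \emph{regular}, i.e.\ is given locally on $S$ by ratios of linear functionals with invertible denominators. In particular, the map is injective on points and on even and odd tangent vectors (take $S$ of dimension $0|2$).

\section{Super Pl\"ucker embedding. Reconstruction of a plane}\label{sec.emb}

\subsection{A model case: $G_{1|1}(V)$ for $\dim V=2|2$}\label{subsec.ex}

Take the matrix considered in~\cite[\S4.2]{SV},
\[
   U=\left(\begin{array}{cc|cc} x&1&\xi&0\\ \hline \eta&0&y&1\end{array}\right).
\]
The function $F=F_U$ equals $1$ at the pair of basis covectors $(e^2\,|\,e^{\hat2})$. Vary this pair in one entry at a time. With $t$ even and $\tau$ odd, the matrix $UP$ is triangular each time, and
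\begin{align*}
   F(e^2+e^1t\,|\,e^{\hat2})&=1+xt, &
   F(e^2\,|\,e^{\hat2}+e^{\hat1}t)&=(1+yt)^{-1},\\
   F(e^2+e^{\hat1}\tau\,|\,e^{\hat2})&=1+\xi\tau, &
   F(e^2\,|\,e^{\hat2}+e^1\tau)&=1-\eta\tau .
\end{align*}
One cannot divide by $\tau$, but it is a coordinate on $M$, and one can differentiate with respect to it. Thus $x,\xi,y,\eta$ are, up to signs, first derivatives of $F$.

\subsection{Arbitrary $r|s$-planes. Proof of the embedding theorem}\label{subsec.proof}

Wherever an even function $F$ on $M$ is regular and invertible, define its \emph{logarithmic gradient} as the $r|s\times n|m$ matrix
\begin{equation}\label{eq.W}
   W_F=(w_i{}^a),\qquad w_i{}^a=(-1)^{\at}\,F^{-1}\,\p_i^aF .
\end{equation}

\begin{lemma}\label{lm.grad}
Let $F=\la F_U$, where $\la$ is an invertible even constant. Then $W_F(P)=(UP)^{-1}U$ wherever $UP$ is invertible.
\end{lemma}

\begin{proof}
Put $C=(c_i{}^a)=(UP)^{-1}U$. Let $H$ be the matrix whose only non-zero entry is a variable $t$ of parity $\at+\itt$, standing in row $a$ and column $i$. By multiplicativity, $F(P+H)=F(P)\Ber(1+CH)$. The matrix $1+CH$ differs from the identity only in column $i$, where the diagonal entry is $1+c_i{}^at$. So one of its off-diagonal blocks is zero, and~\eqref{eq.ber} gives
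\begin{equation}\label{eq.line}
   F(P+H)=F(P)\,(1+c_i{}^at)^{(-1)^{\itt}} .
\end{equation}
Since $c_i{}^at=(-1)^{\at+\itt}\,t\,c_i{}^a$, the left derivative at $t=0$ is $\p_i^aF=(-1)^{\at}F\,c_i{}^a$.
\end{proof}

\begin{theorem}[``super Pl\"ucker embedding'']\label{thm.emb}
For all $r|s$ and $n|m$, both $\pl$ and $\Pl$ are embeddings. If $F$ represents $\pl(L)$ and $Q$ is any numerical matrix at which $F$ is regular and invertible, then the rows of $W_F(Q)$ are a basis of $L$.
\end{theorem}

\begin{proof}
Write $F=\la F_U$. Matrices $Q$ as in the statement exist: any $Q$ with $UQ$ invertible will do. By Lemma~\ref{lm.grad}, the equality
\[
   U=(UP)\,W_F(P)
\]
holds on a dense open set, hence wherever $W_F$ is defined. Put $P=Q$. Since $U$ has a right inverse, so does the square matrix $UQ$. Therefore $UQ\in\GL(r|s)$ and $W_F(Q)\sim U$.

The entries of $W_F(Q)$ are the ratios $\pm\p_i^aF(Q)/F(Q)$ of linear functionals of $F$. Hence $\cl F\mapsto W_F(Q)$ is a regular inverse of $\pl$ on its image, and $\cl(F,G)\mapsto W_F(Q)$ is a regular inverse of $\Pl$ on its image.
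\end{proof}

\subsection{``Algebraic'' case and Pl\"ucker coordinates}

The second embedding theorem of Shemyakova and Voronov~\cite[Theorem~6]{SV} is the special case $s=0$.

\begin{corollary}
The map $G_{r|0}(V)\to P(\La^r(V))$ that sends a plane to the wedge product of its basis vectors is a closed embedding of supermanifolds.
\end{corollary}

\begin{proof}
Regard $T\in\La^r(V)$ as a multilinear function of $r$ covectors. The wedge product of the rows of $U$ is then $F_U/r!$. The entries of $W_T(Q)$ are regular functions on the open set $T(Q)\neq0$ of $P(\La^r(V))$. Let $Q$ consist of basis covectors. By Theorem~\ref{thm.emb} and its proof, the preimage of this open set is the standard affine chart where $UQ$ is invertible, and $W_T(Q)$ pulls back to the matrix $(UQ)^{-1}U$ of affine coordinates. So the map is an injective immersion. The underlying space of its source is compact.
\end{proof}

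\begin{remark}
One also recovers the fact that the finitely many ``essential super Pl\"ucker coordinates'' of~\cite{SV} determine the plane. Let $Q$ consist of basis covectors, with $UQ$ invertible. Put $\Phi=F_U$ if $i$ is even and $\Phi=1/F_U$ if $i$ is odd. Then~\eqref{eq.line} reads
\[
   \Phi(Q+H)=\Phi(Q)+\Phi(Q)\,w_i{}^a(Q)\,t .
\]
The coefficient of $t$ is the value of $\Phi$, extended by linearity, at $Q$ with the $i$th column replaced by $e^a$. This value and $\Phi(Q)$ are essential coordinates, and the affine coordinate $w_i{}^a(Q)$ is their ratio. The four choices of $(\itt,\at)$ give the four inversion formulas of~\cite[\S4.3]{SV}.
\end{remark}

\section{Super Pl\"ucker relations. The image as a single quadric}\label{sec.rel}

Khudaverdian observed that the reciprocal of a simple multivector $F$ is again a multivector. This leads to the ``Khudaverdian relations''~\cite[\S4.5]{SV}
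\begin{equation}\label{eq.khud}
   \p_i^aF\,\p_j^bF-\sigma\,\p_j^aF\,\p_i^bF-F\,\p_i^a\p_j^bF=0 .
\end{equation}
We shall prove the converse of his observation. Let now $H=(h_a{}^i)$ be a matrix of new independent variables, and let $\delta=\sum h_a{}^i\,\p_i^a$. This is an even derivation, and $\delta P=H$.

\begin{lemma}\label{lm.ric}
For an even invertible function $F$ on an open subset of $M$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $F$ satisfies~\eqref{eq.fund}, and $1/F$ satisfies~\eqref{eq.fund} with $-\sigma$ in place of $\sigma$;
\item[(b)] $F$ satisfies~\eqref{eq.khud};
\item[(c)] $W=W_F$ satisfies the Riccati equation $\delta W=-WHW$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $a,b$, put $A_{ij}=w_i{}^aw_j{}^b$ and $B_{ij}=(-1)^{\at}\p_i^aw_j{}^b$. By~\eqref{eq.W},
\[
   \p_i^a\p_j^b\bigl(F^{\pm1}\bigr)=(-1)^{\at+\bt}F^{\pm1}\,(A_{ij}\pm B_{ij}).
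\]
So (a) says that
\[
   (A_{ij}+B_{ij})+\sigma(A_{ji}+B_{ji})=0,\qquad
   (A_{ij}-B_{ij})-\sigma(A_{ji}-B_{ji})=0 .
\]
Half the difference of these equations is
\begin{equation}\label{eq.AB}
   B_{ij}+\sigma A_{ji}=0,
\end{equation}
and half their sum is equivalent to~\eqref{eq.AB} with $i$ and $j$ exchanged. Hence (a) is equivalent to~\eqref{eq.AB} for all indices. So is (b), because the left-hand side of~\eqref{eq.khud} equals $-(-1)^{\at+\bt}F^2(B_{ij}+\sigma A_{ji})$. Finally,~\eqref{eq.AB} can be written as
\[
   \p_i^aw_j{}^b=-(-1)^{(\at+\itt)(\at+\jt)}\,w_j{}^aw_i{}^b .
\]
Multiplying on the left by $h_a{}^i$ and summing over $a,i$ gives the equivalent equation $\delta w_j{}^b=-\sum w_j{}^ah_a{}^iw_i{}^b$, which is (c).
\end{proof}

\begin{theorem}[``super Pl\"ucker relations as one equation'']\label{thm.image}
Let $F\in\La^{r|s}(V)$ and $G\in\La^{s|r}(\Pi V)$. The pair $(F,G)$ represents a point of the image of $\Pl$ if and only if
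\[
   FG=1 .
\]
\end{theorem}

\begin{proof}
The matrix $W=(UP)^{-1}U$ satisfies $\delta W=-(UP)^{-1}UH(UP)^{-1}U=-WHW$. By Lemmas~\ref{lm.grad} and~\ref{lm.ric} and the multiplicativity of $\Ber$, the functions $F_U$ and $1/F_U$ are multivectors of the required kinds. Every pair $(\la F_U,\la^{-1}/F_U)$ has product $1$.

Conversely, let $FG=1$ and $W=W_F$. By Lemma~\ref{lm.ric}, $\delta W=-WHW$. Definition~\eqref{eq.W} can be written as $\delta F=F\str(WH)$, where $\str X=\sum(-1)^{\itt}X_i{}^i$. Put $g=1+\varepsilon X$ in~\eqref{eq.cov} and differentiate at $\varepsilon=0$. This gives $\str(WPX)=\str X$ for a matrix $X$ of independent variables, so
\[
   WP=1 .
\]
Choose a numerical $Q$ at which $F$ and $G$ are regular, and put $U=W(Q)$. Then $UQ=1$, so $U$ defines a plane. For $P$ near $Q$, the product $WQ=W(P)\,Q$ is invertible, and
\[
   \delta\bigl((WQ)^{-1}W\bigr)
   =(WQ)^{-1}\,WHWQ\,(WQ)^{-1}W-(WQ)^{-1}\,WHW=0 .
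\]
Hence $(WQ)^{-1}W=U$ near $Q$. Multiplying by $P$ on the right gives $(WQ)^{-1}=UP$, and so $W=(UP)^{-1}U$. By Lemma~\ref{lm.grad}, $F$ and $F_U$ have the same logarithmic gradient. Their ratio is therefore constant near $Q$:
\begin{equation}\label{eq.gen}
   F(P)=F(Q)\,\Ber\bigl(W_F(Q)\,P\bigr).
\end{equation}
Both sides are meromorphic in $P$, so they agree on all of $M$. Thus $(F,G)=(\la F_U,\la^{-1}/F_U)$ with $\la=F(Q)$.
\end{proof}

\begin{remark}
If both $P$ and $Q$ consist of basis covectors, then~\eqref{eq.gen} is, after clearing denominators, the even Berezinian relation of~\cite[Theorem~9]{SV}. In the purely even case, the right-hand side of~\eqref{eq.gen} is known in the calculus of variations as the Hilbert--Carath\'eodory form of the Lagrangian $F$, see~\cite{CS}.
\end{remark}

\section{Discussion. Comparison with earlier results}\label{sec.disc}

\subsection{The role of $\Pi V$}

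It is stated in~\cite{SV} that $\pl$ alone is not invertible in general. What is insufficient is the list of values of $F_U$ at basis covectors. In the example of subsection~\ref{subsec.ex} with $\xi=0$, none of these values involves $\eta$, even if a ghost column is allowed. The function $F_U$ on the supermanifold $M$ is sufficient, by Theorem~\ref{thm.emb}. The second component of $\Pl$ remains useful for a different purpose: by Theorem~\ref{thm.image}, it supplies the equation of the image.

There is no conflict with the non-projectivity of general super Grassmannians~\cite{Man}. For $0<s<m$, the poles of $F_U$ move with $U$, so these functions do not lie in any finite-dimensional subspace of $\La^{r|s}(V)$.

\subsection{The strength of the Khudaverdian relations}

In~\cite[\S4.5]{SV}, relations~\eqref{eq.khud} are shown to be equivalent to the super Pl\"ucker relations for $r|s=2|0$, and are described as weaker for $r\geq3$. Lemma~\ref{lm.ric} and Theorem~\ref{thm.image} show that, in every degree $r|s$, a generically invertible multivector satisfies~\eqref{eq.khud} exactly when it has the form $\la F_U$.

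For $m=0$, relations~\eqref{eq.khud} say that every contraction of $F$ with $r-2$ covectors is a simple bivector. In this case the criterion is known. See Eastwood and Michor~\cite[Theorems~1 and~2]{EM}, who attribute it to Michor and Vaisman and trace it back to Weitzenb\"ock. Theorem~\ref{thm.image} extends this criterion to $r|s$-planes in $n|m$-space.

\end{document}
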